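# Collective coordinates with exact equilibria and a relative error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard collective coordinate reductions misplace the threshold at which an inhomogeneity pins a front, so their error in the travel time is unbounded. For fronts of $u_t=u_{xx}+s(x)u(1-u)(u-a)$ we construct a single ordinary differential equation (ODE) that avoids this. For every positive measurable $s$ with $\sup s/\inf s\le100$, it reproduces exactly the monotone stationary fronts of the partial differential equation (PDE), their stability, and the position at which a moving front stops. If $s$ is locally within $\varepsilon$ of a constant in a weak sense, which includes slow, weak and rapidly oscillating inhomogeneities, the error in a travel time $t$ is at most $C(\varepsilon+\varepsilon^2t)$. This bound holds for all $t$ and uniformly up to the pinning threshold. It follows from a general estimate that also allows non-variational terms. Explicit examples show that the variational and first-order adjoint projections obey no such bound.

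## I. Introduction

A localised wave often keeps its shape while its surroundings change its speed. Collective coordinate methods exploit this by confining the solution to a family of profiles and projecting the governing PDE onto the parameters of the family [1,2]. Their accuracy depends on both the family and the projection.

Caputo and Sarels [3] described a bistable front crossing a defect by the position and width of a logistic profile. Dawes and Susanto [4] kept that profile and projected onto its tangent space in $L^2$. The equilibria of their ODEs are the critical points of the effective Lagrangian, and their agreement with simulations is much better. The same projection is used for stochastic fronts [5] and in nonlinear model reduction [6]. However, critical points of the effective Lagrangian need not be equilibria of the PDE: in Fig. 3(b) of [4] the true front stops and the reduced front does not. Ref. [4] ends by asking for error bounds in the dynamic case, and whether accuracy survives when several length scales are present.

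A second approach projects onto the adjoint translation mode. This gives first-order equations of motion in weakly inhomogeneous media [7,8]. The limiting speed in slowly oscillating media is known [9], and depinning has been analysed on an invariant curve of fronts [10].

Recently, Ding, Liang and Xu [11] constructed such invariant curves for smooth periodic media of very long or very short period, with more general nonlinearities than ours. They evaluated the velocity up to an additive error $O(\varepsilon^2)$. An additive error leaves even the sign of the velocity undecided where the velocity is $O(\varepsilon^2)$, as it is close to pinning.

Here we obtain exact equilibria and a *relative* error $O(\varepsilon^2)$, without assuming that the medium is periodic or smooth. Our family consists of the stationary fronts of the given medium for all values of $a$. We prove that these form a single curve, even for large inhomogeneities. Our projection carries a weight, and coincides with that of [4] wherever the front is at rest.

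Several ingredients have precedents. Carr and Pego [12] built slow manifolds from stationary solutions and bounded the distance to them in terms of the slow speed. A position-dependent threshold describes pinned fronts on a necklace graph in [13]. Exponential weights for travelling fronts appear in [14], and products of direct and adjoint residuals are familiar from finite element analysis [15].

Section II proves the general error estimate. Section III constructs the reduced equation for fronts and proves the main results. Section IV compares it analytically with earlier reductions, and section V concludes.

## II. Dynamics and the error of a projection

Consider, for $x\in\mathbb R$,
$$u_t=\mathcal F[u]:=u_{xx}+h(x)u_x+f(x,u),$$
where $|h|,|h'|,|f_u|,|f_{uu}|\le K$ for some $K\ge1$. No variational structure is used in this section. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_j$ for the $H^j$ norm.

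Let $U(\cdot,A)$, for $A$ in an open interval $I$, be a $C^2$ curve in a translate of $H^2$, with $\mathcal F[U]\in L^2$. Let $\psi(\cdot,A)$ be a $C^1$ curve in $H^1$ with $\langle\psi,U_A\rangle=1$. Projection onto $\psi$ gives
$$\dot A=V(A):=\langle\psi,\mathcal F[U]\rangle. \tag{1}$$
The choice made in [4] is $\psi\propto U_A$.

Let $L$ be the linearisation of $\mathcal F$ at $U$. We assume throughout $I$ that
$$\|U_A\|_2,\ \|U_{AA}\|,\ \|\psi\|_1,\ \|\psi_A\|_1,\ |V|\le K,\qquad \langle Lv,v\rangle\le-\|v\|_1^2/K\quad\text{for }v\perp U_A. \tag{2}$$
The residual of the ansatz is $r=\mathcal F[U]-VU_A$. We measure it by a constant $\delta_1\in(0,K]$, and the adjoint residual by a function $\delta_2$:
$$\|r\|_{-1}\le\delta_1|V|,\qquad \delta_2(A):=\|L^*\psi+V\psi_A\|_{-1}+\delta_1|V|. \tag{3}$$

A solution near the curve is written as $u=U(\cdot,B(t))+v$ with $v\perp U_A$. Thus $B$ is the local least-squares fit to the solution.

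**Theorem 1.** *There are $\delta_*,C>0$, depending only on $K$, with the following property. Assume (2), (3) and $\delta_2\le\delta_*$ on $I$. Suppose that initially $V(B)\ne0$ and*
$$\|v\|\le2K\delta_1|V(B)|. \tag{4}$$
*Then both properties persist as long as $B$ stays in $I$, and for all time if $I=\mathbb R$. Moreover, for $t_1<t_2$,*
$$\left|\int_{B(t_1)}^{B(t_2)}\frac{dA}{V}-(t_2-t_1)\right|\le C\delta_1\Big[1+(t_2-t_1)\max_{[t_1,t_2]}\delta_2(B)\Big]. \tag{5}$$

The integral is the travel time predicted by (1). Over long times its relative error is therefore bounded by a multiple of the product of the two residuals.

*Proof.* Differentiating (1) gives $V'=\langle L^*\psi+V\psi_A,U_A\rangle+\langle\psi_A,r\rangle$, so $|V'|\le C\delta_2$.

Since $\|U_A\|\ge1/K$, the implicit function theorem continues the decomposition of $u$ while $\|v\|\le\delta_0$, for a small $\delta_0(K)$. We have
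$$v_t=r+(V-\dot B)U_A+Lv+N,\qquad |N|\le Kv^2. \tag{6}$$
Differentiating $\langle v,U_A\rangle=0$ gives
$$(\dot B-V)\big(\|U_A\|^2-\langle v,U_{AA}\rangle\big)=\langle r+Lv+N,U_A\rangle+V\langle v,U_{AA}\rangle,$$
so $|\dot B-V|\le C(\delta_1|V|+\|v\|)$. Now pair (6) with $v$ and use $|\langle N,v\rangle|\le C\|v\|\|v\|_1^2$. For small $\delta_0$ this yields
$$\frac d{dt}\|v\|^2\le-\frac1K\|v\|_1^2+2K\delta_1^2V^2. \tag{7}$$

Take a time interval starting at $0$ on which $\|v\|\le3K\delta_1|V|$. For small $\delta_*$ we have there $\|v\|<\delta_0$, $|\dot B|\le C|V|$ and $|\frac d{dt}\log|V||\le1/(4K)$. In particular $V$ cannot vanish, and
$$\frac d{dt}\frac{\|v\|^2}{V^2}\le-\frac1{2K}\frac{\|v\|_1^2}{V^2}+2K\delta_1^2.$$
This preserves (4), so the interval can end only when $B$ leaves $I$. Integration and the Cauchy–Schwarz inequality also give
$$\int_{t_1}^{t_2}\frac{\|v\|_1}{|V|}\,dt\le C\delta_1(1+t_2-t_1). \tag{8}$$

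Define $\tau=\int_{B(0)}^BdA/V+\langle\psi,v\rangle/V$. The last term is $O(\delta_1)$. Using (6) and $\langle\psi,r\rangle=0$, we find
$$V(\dot\tau-1)=\langle L^*\psi+V\psi_A,v\rangle+(\dot B-V)\langle\psi_A,v\rangle+\langle\psi,N\rangle-\frac{V'\dot B}{V}\langle\psi,v\rangle.$$
Each term on the right is at most $C\delta_2(B)\|v\|_1$ in modulus. Dividing by $V$ and applying (8) proves (5). ∎

Condition (4) excludes only a transient. If $\|v\|<\delta_0$ and (4) fails, then (7) makes $\|v\|$ decay exponentially for as long as it fails.

## III. Fronts in an inhomogeneous medium

### A. The reduced equation

We now consider
$$u_t=u_{xx}+s(x)f_a(u),\qquad f_a(u)=u(1-u)(u-a), \tag{9}$$
where $0<a<1$, $s$ is measurable and $0<s_-\le s\le s_+$. Our solutions stay in $[0,1]$, so $f_a$ may be modified outside that interval to fit section II.

We call the medium *$\varepsilon$-flat* if there are Lipschitz functions $\kappa>0$ and $g$ with
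$$s/2=\kappa^2+g',\qquad s_-\le2\kappa^2\le s_+,\qquad |\kappa'|+|g|\le\varepsilon. \tag{10}$$
Up to a constant factor in $\varepsilon$, this covers the following media and their sums:

- slow variations $S(\varepsilon x)$ of any amplitude, with $S$ Lipschitz (take $g=0$);
- periodic oscillations $S(x/\varepsilon)$ of any amplitude, or a bounded defect of width $\varepsilon$ (take $\kappa$ constant);
- any medium with $|s-s_0|\le\varepsilon$, on any length scale (take $2\kappa^2=\int_x^{x+1}s$ and $g=-\frac12\int_0^1(1-y)[s(x+y)-s_0]\,dy$).

A *stationary front with threshold* $b\in(0,1)$ is a solution of
$$U_{xx}+sf_b(U)=0 \tag{11}$$
that decreases from $1$ at $-\infty$ to $0$ at $+\infty$. We label it by the weighted position
$$A=Q[U]:=\int s(x)\Big[\tfrac12U^2-\tfrac13U^3-\tfrac16\mathbf 1_{x<0}\Big]dx.$$
We shall prove that $A$ determines both $U$ and $b$. This curve is our ansatz. It does not depend on $a$, and for constant $s$ it consists of the exact travelling profiles.

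Put $\rho=sU(1-U)$. Then
$$\mathcal F[U]=(b-a)\rho,\qquad\langle\rho,U_A\rangle=1.$$
Hence the effective Lagrangian satisfies $\mathcal L_{\rm eff}'=-\langle\mathcal F[U],U_A\rangle=a-b$. We project onto $WU_A$, where
$$W=\Big(\frac{1-U}{U}\Big)^{\nu},\qquad\nu=2(b-a).$$
The reduced equation is
$$\boxed{\ \dot A=V(A)=m(A)\,[b(A)-a],\qquad m=\max\left\{\frac{\langle\rho,WU_A\rangle}{\langle U_A,WU_A\rangle},\ \frac1{2\|U_A\|^2}\right\}.\ } \tag{12}$$
The second entry only keeps $m$ positive, so that $\mathcal L_{\rm eff}$ never increases. It is inactive near every equilibrium, and everywhere in the setting of Theorem 3.

**Theorem 2.** *Suppose that $s_+/s_-\le100$, or that the medium is $\varepsilon$-flat with $\varepsilon$ sufficiently small in terms of $s_\pm$.*

1. *For each $A\in\mathbb R$ there is exactly one stationary front $(U,b)$ with $Q[U]=A$, and it depends smoothly on $A$. The function $m$ is positive, bounded and locally Lipschitz.*
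2. *For every $a$, the equilibria of (12) correspond exactly to the decreasing stationary fronts of (9). Such a front is linearly stable if $V'<0$. It has a simple zero eigenvalue and no unstable one if $V'=0$, and exactly one unstable eigenvalue if $V'>0$.*
3. *Let the solution of (12) starting at $A_0$ tend to $A_1\in[-\infty,\infty]$. Then the solution of (9) starting at $U(\cdot,A_0)$ tends locally uniformly to $U(\cdot,A_1)$, where $U(\cdot,-\infty)=0$ and $U(\cdot,\infty)=1$.*

In particular, the front starting at $A_0$ escapes to the right if and only if $a<b(A)$ for all $A\ge A_0$. The media in Figs. 1–3 of [4] all have $s_+/s_-<35$.

**Theorem 3.** *Fix $a_0\in(0,\frac12)$. There are $\varepsilon_0,C>0$, depending only on $s_\pm$ and $a_0$, with the following property. Let the medium be $\varepsilon$-flat with $0<\varepsilon\le\varepsilon_0$, let $a_0\le a\le1-a_0$, and let $u(\cdot,0)=U(\cdot,A_0)$ with $V(A_0)\ne0$. Then for all $t\ge0$,*
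$$\|u(\cdot,t)-U(\cdot,B(t))\|\le C\varepsilon|V(B(t))|,\qquad\left|\int_{A_0}^{B(t)}\frac{dA}V-t\right|\le C(\varepsilon+\varepsilon^2t). \tag{13}$$

No lower bound on $|V|$ is assumed. In a periodic medium, for example, (12) gives the mean speed to within a factor $1+O(\varepsilon^2)$, however small that speed is.

### B. Stationary fronts

Regard $P=-U_x>0$ as a function of the value $u=U(x)$. Then $PP_u=-sf_b$, so
$$\tfrac12P(u)^2=\int_u^1sf_b\,du=-\int_0^usf_b\,du. \tag{14}$$
Setting $u=b$ confines $b$ to a compact subinterval of $(0,1)$. It follows that $p=P/[U(1-U)]$ lies between two positive constants. These bounds depend only on $s_\pm$.

Let $U(x_0)=\frac12$ and $\xi=x-x_0$, and put
$$\phi=\log\frac{1-U}U,\quad T=1-2U=\tanh\frac\phi2,\quad E=U^2(1-U)^2,\quad\mu=1-2b,\quad k=1-2a.$$
Then $\phi_x=p$, so $U$ has uniformly exponential tails. Also $W=e^{\nu\phi}$ with $\nu=k-\mu$. Equation (11) becomes
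$$p_x=T(p^2-s/2)+\mu s/2. \tag{15}$$

**Lemma 1.** *Let $D(x)$ lie between two positive constants, and put $\Theta=\exp(-\int_{x_0}^xTD)$. Suppose that*
$$y_x=TDy+\lambda s/2+h_0+(h_1)_x,\qquad|h_0|+|h_1|\le\delta(1+|\xi|)^j,$$
*where $\lambda$ is constant, $j\in\{0,1\}$, and $\Theta y\to0$ at $\pm\infty$. Then $|\lambda|\le C\delta$ and $|y|\le C\delta(1+|\xi|)^j$.*

*Proof.* We have $[\Theta(y-h_1)]_x=\Theta(\lambda s/2+h_0+TDh_1)$. Integration over $\mathbb R$ bounds $\lambda$. For $x\ge x_0$, integrate from $x$ to $\infty$ and use $\Theta(x')/\Theta(x)\le Ce^{-c(x'-x)}$. The case $x\le x_0$ is symmetric. ∎

In an $\varepsilon$-flat medium, $y=p-\kappa$ satisfies
$$y_x=T(p+\kappa)y+\mu s/2-\kappa'+T_xg-(Tg)_x. \tag{16}$$
Every stationary front therefore obeys
$$|\mu|+\|p-\kappa\|_\infty\le C\varepsilon. \tag{17}$$

The next lemma is the key to Theorem 2. Let $H=-\partial_x^2-sf_b'(U)$, with quadratic form $H[v]$.

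**Lemma 2.** *Under either hypothesis of Theorem 2, every stationary front has $H[v]>0$ for all nonzero $v\in H^1$ with $\langle\rho,v\rangle=0$.*

*Proof.* The reflection $U(x)\mapsto1-U(-x)$, $s(x)\mapsto s(-x)$ lets us assume $b\le\frac12$. Put $y=U-b$, $d=\frac12-b$ and $n=b(1-b)=\frac14-d^2$. Then $y_{xx}+\rho y=0$ and
$$H[v]=\int\big[v_x^2-\rho v^2+sy(2U-1)v^2\big]dx.$$

Write $v=v_0+y\eta$, where $v_0$ is the value of $v$ at the zero of $y$. The constraint gives $\int\rho v^2=\int\rho y^2\eta^2-v_0^2\int\rho$. Integration by parts gives $\int(v_x^2-\rho y^2\eta^2)=\int y^2\eta_x^2$. The boundary term $y_x(v-v_0)^2/y$ vanishes at infinity, and also at the zero of $y$ because $v\in H^1$. Hence
$$H[v]=\int\Big\{y^2\eta_x^2+s\big[U(1-U)v_0^2+y(2U-1)(v_0+y\eta)^2\big]\Big\}dx.$$
The total coefficient of $v_0^2$ in the square bracket is $y^2+n>0$. Minimising that bracket pointwise over $v_0$ gives
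$$H[v]\ge\int\big[y^2\eta_x^2+sf_b\,\omega\,\eta^2\big]dx,\qquad\omega=\frac{y^2(2U-1)}{y^2+n}. \tag{18}$$

The second term is negative only where $b<U<\frac12$. Suppose that $b<\frac12$, and compare this negative part with
$$\mathcal G=\int_{U>b}y^2\eta_x^2\,dx+\int_{U>3/4}sf_b\,\omega\,\eta^2\,dx.$$
Use $u$ as the variable, so that $sf_b\,dx$ becomes $|P_u|\,du$ on $(b,1)$. The function $\omega$ increases on $(\frac12,1)$. For $b<u<\frac12$ and $\frac34<u_1<1$, the Cauchy–Schwarz inequality therefore gives
$$\eta(u)^2\le\Big[\frac1{u-b}+\frac1{\omega(3/4)}\Big]\Big[\int_b^{u_1}y^2\eta_u^2\,du+\omega(u_1)\eta(u_1)^2\Big].$$
Integrating against $|P_u(u_1)|\,du_1$ over $(\frac34,1)$ yields
$$P(\tfrac34)\,\eta(u)^2\le\Big[\frac1y+\frac1{\omega(3/4)}\Big]\mathcal G.$$

On $(b,\frac12)$ we have $|\omega|\le2y^2(d-y)/n$. Thus $|\omega|/y\le d^2/(2n)$ and $|\omega|\le8d^3/(27n)$. Also $1/\omega(\frac34)\le2(d+n)/d\le1/d$. Since $\frac12+\frac8{27}<\frac45$, the negative part of (18) is at most $\theta\mathcal G$ in modulus, where
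$$\theta=\frac{4d^2}{5n}\,\frac{P(b)-P(1/2)}{P(3/4)}.$$

It remains to show that $\theta<1$. We have $f_b\ge2(1-b)f_{1/2}$, so (14) gives $P(u)^2\ge(1-b)s_-u^2(1-u)^2$ for $u\ge\frac12$. With $P_0=\frac14\sqrt{(1-b)s_-}$, it follows that
$$P(\tfrac12)\ge P_0,\qquad P(\tfrac34)\ge\tfrac34P_0.$$
Equation (14) also gives
$$P(b)^2\le\tfrac16s_+b^3(2-b)\le\tfrac12s_+b^3(1-b).$$
As $1+n/d^2=(1-2b)^{-2}$, we have $\theta<1$ whenever $P(b)<\frac{15}{16}P_0(1-2b)^{-2}$. A sufficient condition is
$$\frac{s_+}{s_-}\,b^3(1-2b)^4<\frac{225}{2048}.$$
The maximum of $b^3(1-2b)^4$ on $[0,\frac12]$ is $864/7^7<0.00105$, while $225/2048>0.109$. The condition therefore holds if $s_+/s_-\le100$. By (17) it also holds for small $\varepsilon$.

If $b=\frac12$ there is no negative part. In all cases, $H[v]\le0$ forces $\eta=0$ by (18). Then $v$ is constant, and hence zero. ∎

### C. Equilibria and pinning

*Proof of Theorem 2.* (1) Let $U_0(z)=(1+e^z)^{-1}$. Consider the smooth map
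$$(U,b)\mapsto\big(U_{xx}+sf_b(U),\,Q[U]\big)$$
from $(U_0+H^2)\times(0,1)$ to $L^2\times\mathbb R$. At a stationary front its derivative is $(v,\beta)\mapsto(-Hv-\beta\rho,\langle\rho,v\rangle)$. This is Fredholm of index zero, since the potential in $H$ is uniformly positive near infinity. An element of its kernel has $H[v]=0$ and $\langle\rho,v\rangle=0$. By Lemma 2, the derivative is invertible.

Nearby solutions are again fronts. They lie in $(0,1)$ by the maximum principle, and cross $b$ once by $C^1$ closeness. They are concave before the crossing and convex after it, and so they decrease.

Fix $A$ and deform the medium through $s_\alpha=(1-\alpha)s_-+\alpha s$, $0\le\alpha\le1$. Each hypothesis of the theorem is preserved. Since $Q[U]=\frac16\int_0^{x_0}s_\alpha+O(1)$, the positions $x_0$ stay bounded. The bounds following (14) then make the set of solutions $(\alpha,U,b)$ compact. By the implicit function theorem, the number of fronts is independent of $\alpha$. At $\alpha=0$, (14) forces $b=\frac12$ and determines $U$ up to a translation, which is fixed by $A$. The number is thus one, and smoothness in $A$ follows.

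Put $\chi=-\phi_A$ and $\zeta=\chi_A$, so that
$$U_A=U(1-U)\chi,\qquad U_{AA}=U(1-U)(\zeta+T\chi^2). \tag{19}$$
Differentiating (15) in $A$ gives
$$\chi_{xx}=2Tp\chi_x-\mu's/2+2U_A(p^2-s/2), \tag{20}$$
$$\zeta_{xx}=2Tp\zeta_x-\mu''s/2+2U_{AA}(p^2-s/2)-8pU_A\chi_x-2T\chi_x^2. \tag{21}$$
Lemma 1 applies first to $\chi_x$ and then to $\zeta_x$, with $\Theta=16E$. Its condition at infinity follows from (19) and $U_A,U_{AA}\in H^2$. Thus $\chi$ and $\zeta$ grow at most linearly, locally uniformly in $A$. Since $|\nu|<2$, the integrals in (12) converge and are $C^1$ in $A$. Finally, the Cauchy–Schwarz inequality and $\langle\rho,U_A\rangle=1$ give $m\le\|W^{1/2}\rho\|\,\|W^{-1/2}\rho\|\le C$.

(2) The correspondence follows from part 1. Differentiating (11) gives $HU_A=-b'\rho$. Writing $v=\beta U_A+\tilde v$ with $\beta=\langle\rho,v\rangle$, we obtain
$$H[v]=-b'\beta^2+H[\tilde v].$$
At an equilibrium $L=-H$ and $V'=mb'$, so Lemma 2 gives the three alternatives.

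We also note that $U_A>0$ whenever $b'\le0$. In that case $H\ge0$, while $v=\min(U_A,0)$ satisfies $H[v]=-b'\langle\rho,v\rangle\le0$. Hence $Hv=0$. Since $\langle\rho,U_A\rangle=1$, this $v$ vanishes on an interval, and so everywhere. Strict positivity follows from the strong maximum principle.

(3) The case $b(A_0)=a$ is trivial, so by reflection assume $b(A_0)>a$. Then $b>a$ on $[A_0,A_1)$, and these profiles are strict subsolutions of (9). The solution increases to the smallest stationary solution $u_\infty$ above $U(\cdot,A_0)$.

Let $\bar u$ be any stationary solution of (9) with values in $[0,1]$ and $\bar u(-\infty)=1$. The set
$$\Sigma=\{A\in[A_0,A_1):U(\cdot,A)\le\bar u\}$$
is relatively closed. It is also relatively open. Indeed, at a point of $\Sigma$ the inequality is strict by the strong maximum principle, so it persists for nearby $A$ on a large compact interval. Outside that interval, wherever $\bar u<U$, both functions lie in a neighbourhood of $0$ or of $1$ on which $f_a'<0$. There $\bar u-U$ is strictly concave, which excludes a negative minimum. Hence $\Sigma$ is empty or equal to $[A_0,A_1)$.

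Taking $\bar u=u_\infty$ gives $u_\infty\ge U(\cdot,A_1)$, which settles the case $A_1=\infty$. Otherwise take $\bar u=U(\cdot,A_1)$. We have $b'(A_1)\le0$, so $U_A>0$ there. The same argument in the tails shows that $\Sigma$ contains all $A$ just below $A_1$. It therefore contains $A_0$, and $u_\infty\le U(\cdot,A_1)$. ∎

### D. The two residuals

*Proof of Theorem 3.* We verify (2) and (3) with $\delta_1,\delta_2\le C\varepsilon$. Write $\kappa_0,\chi_0,\zeta_0$ for values at $x_0$.

By (17), $\kappa-\kappa_0$ and $p-\kappa_0$ are $O(\varepsilon(1+|\xi|))$. Let $Y(z)$ and $Y'(z)$ decay exponentially. Substituting $z=\phi(x)$ and integrating $g'$ by parts gives
$$\|(s-2\kappa_0^2)Y(\phi)\|_{-1}\le C\varepsilon,\quad\int Y(\phi)\,dx=\frac1{\kappa_0}\int Y\,dz+O(\varepsilon),\quad\int sY(\phi)\,dx=2\kappa_0\int Y\,dz+O(\varepsilon). \tag{22}$$

*Derivatives of the ansatz.* We have $p^2-s/2=(p^2-\kappa^2)-g'$. Lemma 1, applied to (20), therefore gives
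$$|\mu'|+\|\chi_x\|_\infty\le C\varepsilon\|U_A\|_{W^{1,\infty}}\le C\varepsilon\big(|\chi_0|+\|\chi_x\|_\infty\big).$$
The last term can be absorbed on the left. The identity $\int sE\chi\,dx=1$ then gives $\chi_0=3/\kappa_0+O(\varepsilon)$.

In the same way, (21) gives $\|\zeta_x\|_\infty\le C\varepsilon(1+|\zeta_0|)$. Differentiating $\int sE\chi\,dx=1$ in $A$ yields $\int sE(\zeta+2T\chi^2)\,dx=0$. Since $ET$ is odd in $z$, (22) implies $\zeta_0=O(\varepsilon)$. Thus
$$|\mu'|+|\chi_x|+|\zeta_x|\le C\varepsilon,\qquad|\chi-\chi_0|+|\zeta|\le C\varepsilon(1+|\xi|). \tag{23}$$

*The direct residual.* Put $Y(z)=e^{\nu z}U_0(1-U_0)$. It decays exponentially because $|\nu|\le1-a_0$ for small $\varepsilon$. Let
$$\Psi=WU_A=Y(\phi)\chi,\qquad M=\langle\Psi,U_A\rangle,\qquad\psi=\Psi/M.$$
By (22) and (23), $M$ lies between positive constants, and $\rho=(2\kappa_0^2/\chi_0)U_A+O(\varepsilon)$ in $H^{-1}$. Pairing this with $\psi$ and with $U_A$ shows that $\langle\rho,\psi\rangle$ and $\|U_A\|^{-2}$ both equal $2\kappa_0^2/\chi_0+O(\varepsilon)$. The first entry in (12) is therefore the larger, and
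$$V=\nu\kappa_0^2/\chi_0+O(\varepsilon),\qquad\|r\|_{-1}=|V|\,\|\rho/m-U_A\|_{-1}\le C\varepsilon|V|.$$
The norm bounds in (2) follow from (19), (23) and $HU_A=-b'\rho$.

*The adjoint residual.* Up to $O(\varepsilon)$ in $L^2$,
$$\Psi=\chi_0Y,\qquad\Psi_x=\kappa_0\chi_0Y',\qquad\Psi_A=-\chi_0^2Y'.$$
Also $M'=-\chi_0^3\kappa_0^{-1}\int(e^{\nu z}E)_z\,dz+O(\varepsilon)=O(\varepsilon)$. Hence, up to $O(\varepsilon)$ in $H^{-1}$,
$$M(L^*\psi+V\psi_A)=\kappa_0^2\chi_0\big[Y''-\nu Y'+2f_a'(U)Y\big].$$
Now $Y'=(\nu-T)Y$, $dT/dz=\frac12(1-T^2)$ and $2f_a'=\frac12(1-3T^2)+kT$. The bracket therefore equals $(k-\nu)TY=\mu TY$, which is $O(\varepsilon)$ by (17). This cancellation is the purpose of the weight $W$. It gives $\delta_2\le C\varepsilon$.

*Coercivity.* We first prove a homogeneous inequality of the type found by Stannat [16]. Suppose that $\int qU_0(1-U_0)\,dz=0$, or equivalently $\int_{-1}^1q\,dT=0$. Then
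$$\int(q_z^2-2f_a'q^2)\,dz=\int(1-kT)q^2\,dz+\int_{-1}^1\big[\tfrac12(1-T^2)q_T^2-3q^2\big]dT.$$
Expansion in Legendre polynomials bounds the last integral below by $-3(\int Tq\,dT)^2$. The constraint and the Cauchy–Schwarz inequality give
$$\Big(\int Tq\,dT\Big)^2=\Big(\int(T\mp\tfrac13)q\,dT\Big)^2\le\frac49\int\frac{q^2}{1\pm T}\,dT.$$
Since $(1-kT)\,dz=\big[\frac{1+k}{1+T}+\frac{1-k}{1-T}\big]dT$, we obtain
$$\int(q_z^2-2f_a'q^2)\,dz\ge\frac13\int(1-kT)q^2\,dz\ge\frac{2a_0}3\int q^2\,dz. \tag{24}$$
As $f_a'$ is bounded, the left side also controls $\|q\|_1^2$.

Now let $v\perp U_A$, and regard $q=\sqrt\kappa\,v$ as a function of $z=\phi(x)$. In $-\langle Lv,v\rangle$, replace $s$ by $2p^2$, change variables, and replace $p$ by $\kappa$. By (10) and (17), the result is the left side of (24) up to $O(\varepsilon)\|v\|_1^2$. By (17) and (23), the constraint on $q$ holds up to $O(\varepsilon)\|v\|$. Subtracting a multiple of $U_0(1-U_0)$ of that size restores the constraint. The coercivity in (2) follows for small $\varepsilon$.

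Theorem 1, with $I=\mathbb R$, now gives (13). ∎

## IV. Analytical comparisons

In this section $k=1-2a>0$, and $E$ and $T$ are regarded as functions of $z$. For the ansatz $U_0((x-x_0)/w)$, the projection of [4] gives
$$\dot x_0=3w\int SE\,(k-T)\,dz,\qquad\frac{\pi^2-6}{18}\frac{\dot w}w=\frac1{12w^2}+\frac12\int SzE\,(k-T)\,dz, \tag{25}$$
where $S=s(x_0+wz)$. The width equation printed in [4] has an extra factor $1/w$ on its right side, which does not affect equilibria. We use the equation that the projection produces.

### A. Slowly-varying media

Fix $k$, and let $s=2\kappa^2$ with $|\kappa'|\le\varepsilon$ and $|\kappa''|\le\varepsilon^2$. Put $\gamma=\kappa'(x_0)/\kappa_0^2$.

The forcing in (16) is $(\mu-\gamma)s/2+O(\varepsilon^2|\xi|)$. Lemma 1 gives $\mu=\gamma+O(\varepsilon^2)$ and $p-\kappa=O(\varepsilon^2(1+|\xi|))$. Then (20) gives $\chi_x=O(\varepsilon^2)$. We also have $dx_0/dA=\chi_0/p(x_0)$ and $\kappa=\kappa_0(1+\gamma z)+O(\varepsilon^2z^2)$. Equation (12) becomes
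$$\dot x_0=\frac{k-\gamma}{\kappa_0}\,\frac{\int\kappa e^{\nu z}E\,dz}{\int\kappa^{-1}e^{\nu z}E\,dz}+O(\varepsilon^2).$$
Using $\int e^{kz}E\,dz=\Gamma(2+k)\Gamma(2-k)/6$ and its logarithmic derivative, we find
$$\dot x_0=\kappa_0\big[k+(\Lambda k^2-1)\gamma\big]+O(\varepsilon^2),\qquad\Lambda=\sum_{j\ge2}\frac4{j^2-k^2}<3. \tag{26}$$
A first-order correction of this kind is given in general form in [11].

In (25), put $w=(1+\varpi)/\kappa_0$ with $\varpi(0)=O(\varepsilon)$. Then $\varpi$ remains $O(\varepsilon)$, and
$$\dot x_0=\kappa_0(k+k\varpi-\gamma)+O(\varepsilon^2),\qquad\frac{\pi^2-6}3\,\dot\varpi=-\kappa_0^2\big[\varpi-(\pi^2-6)k\gamma\big]+O(\varepsilon^2).$$
After an exponential transient this reproduces (26), but with $\pi^2-6>3$ in place of $\Lambda$.

Now integrate $1/\dot x_0$ from $x_1$ to $x_2$, a distance $O(1/\varepsilon)$, using $-\kappa'/\kappa^3=(1/s)'$. By Theorem 3, (12) gives the travel time of the fitted PDE front to within $O(\varepsilon)$. The error of (25) is therefore
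$$(\pi^2-6-\Lambda)\Big[\frac1{s(x_2)}-\frac1{s(x_1)}\Big]+O(\varepsilon).$$
This does not vanish as $\varepsilon\to0$ when the two end values of $s$ are fixed and different.

### B. Narrow defects

Let $s=2+\mathbf 1_{|x|<\ell/2}$ with $\ell$ small, so that $\varepsilon=O(\ell)$. The first-order adjoint projection, as used in [7], gives
$$\dot x_0=k+\frac{\int(s-2)e^{kz}E\,(k-T)\,dx}{2\int e^{kz}E\,dz},\qquad z=x-x_0. \tag{27}$$
From here on, $z$, $E$ and $T$ are evaluated at the centre of the defect.

At an equilibrium of (25), the width equation gives $w=1+O(\ell)$. Every equilibrium of (25) or (27) then satisfies $k=3\ell ET+O(\ell^2)$. For bounded $z$, the midpoint rule gives $w^{-2}=1+2kz+O(\ell^3)$ in (25), and for both models
$$k=3\ell E\,(T-k)(1+kz)+O(\ell^3).$$
The product $ET$ has its unique maximum at $T=1/\sqrt5$, where $z=z_*=\log\frac{\sqrt5+1}{\sqrt5-1}$. Put $k_0=3\ell/(25\sqrt5)$. Neither model has an equilibrium once
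$$k>k_0+(z_*-\sqrt5+o(1))\,k_0^2. \tag{28}$$

For a stationary front of the PDE with $b=a$ and a fixed value $U(0)=u$, (14) and the midpoint rule give
$$\frac k6=-\int_{-\ell/2}^{\ell/2}f_a(U)P\,dx=-\ell f_a(u)P(u)+O(\ell^3).$$
Each half of the defect contributes $k/12+O(\ell^2)$ to this expression. A second use of (14) therefore gives
$$P(u)^2=E+k\big(\tfrac16-u^2+\tfrac23u^3\big)+O(\ell^2).$$
Combining the two relations,
$$k=3\ell E\,(T-k)(1+kJ)+O(\ell^3),\qquad J=\frac{2(T-T^3/3)}{(1-T^2)^2}.$$
The curve of Theorem 2 contains a front with $T=1/\sqrt5$. For this front,
$$k=k_0+(J_*-\sqrt5)\,k_0^2+O(\ell^3),\qquad J_*=\frac{35}{12\sqrt5}. \tag{29}$$
Since $b\to\frac12$ as $A\to-\infty$, Theorem 2 shows that a front arriving from the far left is pinned for all positive $k$ up to this value.

We have $J_*>1.3$ and $z_*<1$. Between (28) and (29) there is thus an interval of $k$, of length proportional to $\ell^2$, in which the PDE front stops while both (25) and (27) let it pass. Their travel times can satisfy no bound of the form (13). Equation (12) gives the stopping position exactly throughout this interval.

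### C. Strong defects close to pinning

Finally, let $s_+/s_-\le100$, with no flatness assumption. Suppose that $b$ has a local minimum $a_c=b(A_*)$ with $b''(A_*)>0$. Fix a small $\sigma>0$ and start the PDE at $U(\cdot,A_*-\sigma)$. As $a\uparrow a_c$, the time $t_a$ at which $B$ reaches $A_*+\sigma$ satisfies
$$t_a\sim\int_{A_*-\sigma}^{A_*+\sigma}\frac{dA}V\sim\pi\|U_A(\cdot,A_*)\|^2\sqrt{\frac2{b''(A_*)(a_c-a)}}. \tag{30}$$
The exponent is the usual one for a saddle-node bifurcation. The content of (30) is that (12) also has the exact prefactor for strong defects.

To prove it, note that at $(a,A)=(a_c,A_*)$ we have $W=1$ and $V=0$, and $U_A$ is the ground state of $-L$, with a spectral gap. By continuity, (2) and (3) hold nearby with fixed $K$ and $\delta_1$, and $\delta_2\to0$ at that point. On $|A-A_*|<2\sigma$, the right side of (5) is then at most $C+(t_2-t_1)/2$. This prevents an exit to the left, since $\int_{A_*-2\sigma}^{A_*-\sigma}dA/V\ge c/\sigma$ for $a$ near $a_c$. It also forces $B$ to reach $A_*+\sigma$.

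Take $0<\sigma'<\sigma$, and consider the first complete crossing of $|A-A_*|\le\sigma'$. By (5), the times spent before and after it stay bounded as $a\uparrow a_c$. The crossing time itself diverges, and its relative error is at most $C\max_{|A-A_*|\le\sigma'}\delta_2+o(1)$. Letting $\sigma'\to0$ gives the first relation in (30). The second follows by expanding $b$ about $A_*$.

## V. Conclusion

We have shown that the variational reduction of [4] can be modified so that its equilibria are those of the PDE. The resulting ODE remains a gradient flow of the effective Lagrangian. For media of contrast up to 100 it decides pinning exactly, on every length scale. For $\varepsilon$-flat media it gives travel times with a second-order relative error, for all time and arbitrarily close to pinning. For the front equation (9), these results answer both questions raised at the end of [4].

The cost is that the ansatz is no longer in closed form. It requires one continuation of the boundary value problem (11) for each medium, which then serves for all $a$. We have not evaluated the constants in Theorem 3, and we do not claim that the contrast 100 is optimal. For media that are not flat, our quantitative estimate of travel times is confined to the regime of section IV C.

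Theorem 1 uses neither a maximum principle nor a Lagrangian. It would be interesting to extend it to fourth-order problems such as the Swift–Hohenberg equation, where the snaking curve of localised states is a natural candidate for the ansatz.

## References

1. D. W. McLaughlin and A. C. Scott, Phys. Rev. A **18**, 1652 (1978).
2. A. Sánchez and A. R. Bishop, SIAM Rev. **40**, 579 (1998).
3. J.-G. Caputo and B. Sarels, *Reaction-diffusion front crossing a local defect*, arXiv:1106.2768.
4. J. H. P. Dawes and H. Susanto, *Variational approximation and the use of collective coordinates*, arXiv:1305.4379.
5. M. C. Cartwright and G. A. Gottwald, *A collective coordinate framework to study the dynamics of travelling waves in stochastic partial differential equations*, arXiv:1806.07194.
6. J. S. Hesthaven, B. Peherstorfer and B. Unger, *Nonlinear model reduction for transport-dominated problems*, arXiv:2602.01397.
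7. J. Löber, M. Bär and H. Engel, Phys. Rev. E **86**, 066210 (2012).
8. R. Bastiaansen, A. Doelman and T. J. Kaper, *Multi-front dynamics in spatially inhomogeneous Allen-Cahn equations*, arXiv:2501.16195.
9. W. Ding, F. Hamel and X. Liang, *Bistable pulsating fronts in slowly oscillating environments*, arXiv:2204.09301.
10. A. Scheel and S. Tikhomirov, *Depinning asymptotics in ergodic media*, in Patterns of Dynamics (Springer, 2017).
11. W. Ding, X. Liang and L. Xu, *Bistable fronts in periodic media: phase reduction and realization of circle flows*, arXiv:2610.34228.
12. J. Carr and R. L. Pego, Comm. Pure Appl. Math. **42**, 523 (1989).
13. Y. Mori, T. Ogawa and C. Sintavanuruk, *Stationary bistable fronts on a periodic necklace graph: existence, stability and multiplicity*, arXiv:2610.32917.
14. P. C. Fife and J. B. McLeod, Arch. Rational Mech. Anal. **65**, 335 (1977).
15. R. Becker and R. Rannacher, Acta Numerica **10**, 1 (2001).
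16. W. Stannat, *Stability of travelling waves in stochastic Nagumo equations*, arXiv:1301.6378.
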